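\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\hS}{\overline{S}}
\newcommand{\hX}{\overline{X}}
\newcommand{\hY}{\overline{Y}}
\newcommand{\iS}{S^\circ}
\newcommand{\iX}{X^\circ}
\newcommand{\iY}{Y^\circ}
\newcommand{\mS}{S^\infty}
\newcommand{\mX}{X^\infty}
\newcommand{\mY}{Y^\infty}
\newcommand{\MO}{\underline{M}\mathcal{O}}
\newcommand{\MOm}{\underline{M}\Omega}
\newcommand{\RMO}{\underline{\mathbf{M}}\mathbf{O}}
\newcommand{\RMOm}{\underline{\mathbf{M}}\boldsymbol{\Omega}}
\newcommand{\MDM}{\underline{\mathbf{M}}\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\MSm}{\underline{\mathbf{M}}\mathbf{Sm}}
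\newcommand{\MCor}{\underline{\mathbf{M}}\mathbf{Cor}}
\newcommand{\MNis}{\underline{\mathrm{M}}\mathrm{Nis}}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{cor}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{reco}[lemm]{Recollection}
\newtheorem{rema}[lemm]{Remark}
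\newtheorem{exam}[lemm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hodge cohomology with modulus over a general base]{Hodge cohomology with a ramification filtration over a general base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hodge cohomology with its ramification filtration is representable in the category of motives with modulus over every regular Noetherian base of finite dimension, for instance over $\ZZ$, and more generally over every Du Bois base. Resolution of singularities is not used.

The Du Bois condition on the base is equivalent to cube invariance for the cohomology of the modulus structure sheaf. We compute this cohomology on all modulus pairs, and find that the formula of Kelly and Miyazaki holds locally precisely for Du Bois pairs.
\end{abstract}

\maketitle

\section{Introduction}

Kahn, Miyazaki, Saito and Yamazaki \cite{KMSY} built the category $\MDM_k$ to accommodate cohomology theories which are not $\AA^1$-invariant. Its generators are the motives $M(\sX)$ of modulus pairs $\sX=(\hX,\mX)$, where $\mX$ is an effective Cartier divisor with smooth complement $\iX$. Let $\sI$ be the ideal of $\mX$. Kelly and Miyazaki \cite[Thm.~1, Thm.~7.3]{KM1} proved that the sheaf $\MO=\sqrt{\sI}\otimes\sI^{-1}$ gives an object $\RMO$ such that
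\begin{equation}\label{eq:KM}
\hom(M(\sX),\RMO[n])\cong H^n_{\Zar}(\hX,\sqrt{\sI}\otimes\sI^{-1}).
\end{equation}
They make two assumptions. The base is a field of characteristic zero, or one with resolution of singularities and weak factorisation, and $\sX$ has normal crossings.

The category $\MDM_\sS$ is defined in \cite{KM} over a general base pair $\sS=(\hS,\mS)$. In this paper we determine the bases over which this construction works, and the pairs for which Eq.~\eqref{eq:KM} holds. The two questions have the same answer. For a scheme $Z$, let $\DB_Z$ be the complex of Zariski sheaves $U\mapsto R\Gamma_{\cdh}(U,\OO)$, and put
\[ \DB_\sX=\fib(\DB_{\hX}\to\DB_{\mX}). \]
Call $Z$ \emph{Du Bois} if $\OO_Z\to\DB_Z$ is an isomorphism, and call $\sX$ \emph{Du Bois} if $\sqrt\sI\to\DB_\sX$ is. For complex varieties these are the usual notions, \cite{HJ}.

We treat differential forms at the same time. Call $\sX$ \emph{log smooth} if $\hX\to\hS$ underlies a log smooth morphism of fine log schemes, with the log structure of $\hX$ trivial exactly on $\iX$. In this case $\Omega^q_{\log}$ denotes the vector bundle of relative logarithmic forms.

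\begin{theorem}[Theorem~\ref{theo:real}]\label{theo:main}
Let $\sS$ be a modulus pair with $\hS$ separated, Noetherian and of finite dimension. The cohomology $H^*_{\MNis}(-,\MO)$ is cube invariant on $\MSm_\sS$ if and only if $\iS$ is Du Bois. When this holds there are objects $\RMO=\RMOm^0,\RMOm^1,\dots$ of $\MDM_\sS$ with the following properties.
\begin{enumerate}
\item For every $\sX\in\MSm_\sS$ and $n\in\ZZ$,
\[ \hom(M(\sX),\RMO[n])\cong H^n_{\Zar}(\hX,\DB_\sX\otimes\sI^{-1}). \]
\item If $\sX$ is log smooth, then for all $q\geq0$ and $n\in\ZZ$,
\[ \hom(M(\sX),\RMOm^q[n])\cong H^n_{\Zar}(\hX,\Omega^q_{\log}\otimes\DB_\sX\otimes\sI^{-1}). \]
\end{enumerate}
\end{theorem}

Regular schemes and normal crossings pairs are Du Bois in all characteristics, Cor.~\ref{cor:DB}. This gives the following.

\begin{corollary}\label{cor:reg}
Suppose $\iS$ is regular; for example, $\hS$ may be the spectrum of $\ZZ$, of a discrete valuation ring, or of any field. If $\hX$ is regular and $\mX$ has normal crossings support, then
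\[ \hom(M(\sX),\RMO[n])\cong H^n_{\Zar}(\hX,\OO(\mX-|\mX|)). \]
If $\sX$ is also log smooth, for example a semistable family whose modulus has the special fibre as its support, then
\[ \hom(M(\sX),\RMOm^q[n])\cong H^n_{\Zar}(\hX,\Omega^q_{\log}(\mX-|\mX|)). \]
Both formulas also hold if $\hS$ is Du Bois, $\hX\to\hS$ is smooth, and $|\mX|$ is a relative normal crossings divisor.
\end{corollary}

\begin{corollary}\label{cor:range}
Suppose $\iS$ is Du Bois and $\sX\in\MSm_\sS$. The canonical map from right to left in Eq.~\eqref{eq:KM} is an isomorphism for all $n$ and all open subschemes of $\hX$ if and only if $\sX$ is Du Bois.
\end{corollary}

Here is the plan of the proof. The $\MNis$-cohomology is a colimit over all blowups inside the modulus. In \cite{KM1}, resolution and weak factorisation show that this colimit is constant. We instead define the sheaves by Kähler seminorms, and compute their polar parts on a compact space of absolute values, \S\ref{sec:def}. For $q=0$ the polar part is a cdh sheaf, which leads to $\DB_\sX$. The case $q>0$ reduces to $q=0$ by fibring in non-archimedean circles, \S\ref{sec:bu}. We then prove cube invariance, \S\ref{sec:cube}, and construct transfers, \S\ref{sec:tr}. Since resolution is not available, both have to be done for arbitrary pairs.

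The necessary background is in \S\ref{sec:review}. Appendix~\ref{app:tr} shows that traces of forms are contracting. Appendix~\ref{app:line} uses this and a Cauchy formula to calculate cohomology on the affine line. Appendix~\ref{app:reg} has the vanishing theorem needed for regular bases.

\emph{Related work.} Forms of higher degree were treated in characteristic zero in \cite{KM2}. Koizumi \cite{Ko2} and Shiho \cite{Shi} obtained Hodge and Hodge--Witt realisations over perfect fields with resolution of singularities. Koizumi, Miyazaki and Saito \cite{KMS} avoid resolution over perfect fields by using a different category, in which only normal crossings pairs and blowups occur. Transfers on commutative group schemes are studied in \cite{Ko1}.

The Kähler seminorm is due to Temkin \cite{Te2}, and Hübner \cite{Hu} uses it to define logarithmic forms. For $q=0$, the calculation in Appendix~\ref{app:line} is a version of results of Bartenwerfer \cite{Bar} and van der Put \cite{vdP}. The method of passing to an overconvergent quotient and working fibre by fibre is van der Put's. Merici, Rülling and Saito \cite{MRS} apply it to the sheaf $\sqrt\sI$ over a complete valuation ring, as a substitute for resolution. The closest precedent I know for Appendix~\ref{app:reg} is the vanishing theorem of Chatzistamatiou and Rülling \cite{CR}.

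\section{Background on modulus pairs and absolute values}\label{sec:review}

Apart from spectra of rings used to compute stalks, schemes are separated, Noetherian and of finite dimension. We fix a base pair $\sS$. Differential forms are relative to $\hS$ unless another base is displayed. Derived categories are regarded as stable $\infty$-categories.

\begin{reco}[Modulus pairs, \cite{KM}]\label{reco:pairs}
An \emph{ambient morphism} $\sX\to\sY$ is a morphism $\hX\to\hY$ with $\mX\geq\mY|_{\hX}$. It is \emph{minimal} if equality holds. It is an \emph{abstract admissible blowup} if it is minimal, proper, and an isomorphism on interiors. The category $\MSm_\sS$ is obtained by inverting these among pairs of finite type over $\sS$ with $\iX\to\iS$ smooth. A scheme $U$ stands for the pair $(U,\varnothing)$, and
\[ \sX\otimes\bcube=(\hX\times\PP^1,\ \mX\times\PP^1+\hX\times\{\infty\}). \]

An \emph{admissible blowup} is a blowup whose centre is supported on $\mX$. These are cofinal among the abstract ones, \cite[081T]{St}. The small $\MNis$-site of $\sX$ is the limit of the Nisnevich sites of its admissible blowups $\sY$, \cite[Chap.~4]{KM}, so
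\begin{equation}\label{eq:colim}
H^n_{\MNis}(\sX,F)=\varinjlim_{\sY\to\sX}H^n_{\mathrm{Nis}}(\hY,F).
\end{equation}
\end{reco}

\begin{reco}[Absolute values]
A \emph{valued field} is a field $K$ with a real non-archimedean absolute value, possibly trivial. Its valuation ring is $\OO_K$. For a scheme $U$, let $U^{\an}$ be the set of pairs $x=(u,|\cdot|_x)$, with $u\in U$ and $|\cdot|_x$ such an absolute value on $k(x):=k(u)$. On affine opens it has the topology of pointwise convergence, \cite{Ber}.

Following \cite{Thu}, $U^\beth\subseteq U^{\an}$ is the set of points having a \emph{centre} on $U$, that is, those for which $\Spec k(x)\to U$ extends to $\OO_{k(x)}$. It is compact Hausdorff. For a modulus pair $\sX$, the absolute value of an equation of $\mX$ at the centre gives a continuous function $x\mapsto|\sI|_x$ on $\hX^\beth$.

On locally compact Hausdorff spaces we freely use proper base change, and the compatibility of $R\Gamma_c$ with filtered colimits of sheaves and with cofiltered limits of compact spaces.
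\end{reco}

\begin{reco}[Correspondences and motives]\label{reco:cor}
See \cite[Chap.~5, Chap.~6]{KM}, and \cite[\S2]{KM1} for a summary.
\begin{enumerate}
\item A morphism $\alpha:\sX\to\sY$ of $\MCor_\sS$ is a Suslin--Voevodsky finite correspondence $\iX\to\iY$ over $\iS$ satisfying a modulus condition. Locally for the modulus qfh-topology, it is a linear combination of morphisms of pairs. We only need the following consequence, obtained by lifting to a valuation ring with algebraically closed fraction field. Let $x\in\hX^\beth$ lie over $\iX$, and let $y$ be a point in the support of the zero cycle $x^*\alpha$, equipped with any extension of $|\cdot|_x$. Then $y$ has a centre on $\hY$, and $|\sI_\sY|_y\geq|\sI_\sX|_x$.
\item The category $\MDM_\sS$ is the localisation of the derived category of $\MNis$-sheaves on $\MCor_\sS$ at the maps $\sX\otimes\bcube\to\sX$. Ext groups out of representable sheaves compute $\MNis$-cohomology, \cite[Prop.~6.2, Cor.~6.8]{KM}, \cite[Rec.~2.6]{KM1}. So if $F$ is a sheaf with transfers whose cohomology is cube invariant, then
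\[ \hom_{\MDM_\sS}(M(\sX),F[n])=H^n_{\MNis}(\sX,F). \]
\end{enumerate}
\end{reco}

\begin{reco}[{Riemann--Zariski spaces, \cite[Prop.~2.2.1, Cor.~3.4.7]{Te1}}]\label{reco:RZ}
Let $\pi:\langle\sX\rangle\to\hX$ be the limit of all admissible blowups. This is a locally ringed spectral space containing $\iX$. Its points are the pairs $(u,V)$, where $u\in\iX$ and $V$ is a valuation ring of $k(u)$ with a centre on $\hX$, such that $V[1/f]=k(u)$ for a local equation $f$ of $\mX$. The local ring at $(u,V)$ is the preimage $R$ of $V$ in $\OO_{\iX,u}$, and $R[1/f]=\OO_{\iX,u}$.
\end{reco}

\begin{reco}[The cdh topology]\label{reco:cdh}
A presheaf of complexes vanishing on $\varnothing$ is a cdh sheaf if and only if it sends Nisnevich squares and abstract blowup squares to Cartesian squares, \cite{Voe}. Henselian valuation rings give a conservative family of points, \cite{GK}. In particular, a map of uniformly bounded below presheaves which is an isomorphism on these stalks becomes an isomorphism after sheafification.
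\end{reco}

\section{The presheaves $\MOm^q$}\label{sec:def}

In this section the interior of a modulus pair is not required to be smooth.

\begin{defi}[\cite{Te2}]
Let $K$ be a valued field over $\hS$. The \emph{Kähler seminorm} $\|\omega\|$ of $\omega\in\Omega^q_K$ is the infimum of $\max_i|a_i|$ over all expressions
\[ \omega=\sum_ia_i\dlog b_{i1}\wedge\dots\wedge\dlog b_{iq}. \]
For $\rho>0$ we put $Q^q_\rho(K)=\Omega^q_K/\{\omega:\|\omega\|<\rho\}$.
\end{defi}

In degree zero this is the absolute value. It is submultiplicative, satisfies $\|da\|\leq|a|$, and does not increase under extensions of valued fields. Replacing $|\cdot|$ with $|\cdot|^\lambda$ replaces $\|\cdot\|$ with $\|\cdot\|^\lambda$.

\begin{lemm}[{Cf.~\cite[\S5]{Te2}}]\label{lemm:gauss}\
\begin{enumerate}
\item If $K\subseteq K'$ is dense, then $\Omega^q_K\to\Omega^q_{K'}$ is isometric with dense image. Hence $Q^q_\rho(K)=Q^q_\rho(K')$.
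\item Give $K(t)$ the Gauss absolute value with $|t|=r$. For $\alpha_m\in\Omega^q_K$ and $\beta_m\in\Omega^{q-1}_K$, almost all zero,
\[ \Bigl\|\sum_{m\in\ZZ}t^m(\alpha_m+\beta_m\wedge\dlog t)\Bigr\|=\max_mr^m\max(\|\alpha_m\|,\|\beta_m\|). \]
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The form $a\,db_1\wedge\dots\wedge db_q$ depends continuously on $a$ and the $b_j$, so the image is dense. The derivation from $K$ to the separated completion $\widehat\Omega^1_K$ extends by continuity to $K'$. This gives a contracting map $\Omega^q_{K'}\to\widehat\Omega^q_K$, whose restriction to $\Omega^q_K$ is isometric.

(2) Call the right side $N$. Clearly $\|\cdot\|\leq N$. The seminorm $N$ is submultiplicative, and for a Laurent polynomial $P$ we have $N(dP)\leq|P|$. Looking at the largest indices where the maxima are attained shows $N(P\omega)=|P|N(\omega)$. So $N$ extends to $\Omega^*_{K(t)}$, with $N(\dlog b)\leq1$ for all $b\neq0$. Hence $N\leq\|\cdot\|$.
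\end{proof}

For a form $\omega$ on $U$ and $x\in U^{\an}$, write $\|\omega\|_x$ for the seminorm of its image in $\Omega^q_{k(x)}$. This is at most $1$ if $x\in U^\beth$.

\begin{lemm}\label{lemm:usc}
The function $x\mapsto\|\omega\|_x$ is upper semicontinuous.
\end{lemm}

\begin{proof}
Suppose $\|\omega\|_x<\rho$, with $x$ over $u$. Lift an expression witnessing this to $\OO_{U,u}$. The lift has seminorm less than $\rho$ near $x$. It differs from $\omega$ by a sum of terms $c\,\eta$ and $dc\wedge\eta$, where $c\in\mathfrak m_u$ and $\eta$ is a product of logarithmic derivatives of units. At a point $y$ such a term has seminorm at most $|c|_y$, and $|c|_x=0$.
\end{proof}

We write $\Omega^q$ also for the inverse image of the Zariski sheaf $\Omega^q_U$ on $U^{\an}$. For a continuous positive function $\rho$, let $F^q_\rho\subseteq\Omega^q$ be the subsheaf of forms with $\|\omega\|<\rho$ at every point, and let $Q^q_\rho$ be the quotient. By Lemma~\ref{lemm:usc} the stalk of $Q^q_\rho$ at $x$ is $Q^q_{\rho(x)}(k(x))$. It depends only on the completion of $k(x)$.

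\begin{defi}
The \emph{boundary} of a modulus pair is the compact space
\[ \partial\sX=\{x\in\hX^\beth:|\sI|_x=1/2\}\subseteq(\iX)^{\an}, \]
and we set
\[ \MOm^q(\sX)=\{\omega\in\Omega^q(\iX):\|\omega\|_x<2\text{ for all }x\in\partial\sX\}. \]
\end{defi}

By rescaling, the condition says that $|\sI|_x\|\omega\|_x<1$ whenever $0<|\sI|_x<1$. If $|\sI|_x=1$ then $x\in(\iX)^\beth$. So every $\omega\in\MOm^q(\sX)$ satisfies
\begin{equation}\label{eq:bound}
\|\omega\|_x<2\qquad\text{for all }x\in\hX^\beth\text{ with }|\sI|_x\geq1/2.
\end{equation}
This shows that $\MOm^q$ is functorial for ambient morphisms. It inverts abstract admissible blowups, by the valuative criterion. In particular it defines a sheaf on $\langle\sX\rangle$, and we put
\[ C^q_\sX=R\pi_*\MOm^q. \]

\begin{prop}\label{prop:basic}\
\begin{enumerate}
\item The $\MNis$-sheafification of $\MO$ is $\MOm^0$.
\item The complex $C^q_\sX$ has quasi-coherent cohomology and commutes with étale base change on $\hX$. The presheaf $\MOm^q$ is an $\MNis$-sheaf, and $R\Gamma_{\MNis}(\sX,\MOm^q)=R\Gamma(\hX,C^q_\sX)$.
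\item There is a triangle, natural for minimal morphisms,
\begin{equation}\label{eq:tri}
R\Gamma(\hX,C^q_\sX)\to R\Gamma(\iX,\Omega^q)\to R\Gamma(\partial\sX,Q^q_2).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $j:\iX\to\langle\sX\rangle$ be the inclusion and $i:Z\to\langle\sX\rangle$ its complement. For $(u,V)\in Z$, the localisation $W$ of $V$ at $\sqrt{fV}$ has rank one. Normalising its absolute value by $|f|=1/2$ defines a surjection $\sigma:Z\to\partial\sX$. It is continuous, because the preimage of $\{|a|<c\}$, resp.\ $\{|a|>c\}$, is a union of open sets of the form $\{a^m\in f^nV\}$, resp.\ $\{f^n\in a^mV\}$. The stalk of $j_*\Omega^q$ at $(u,V)$ is $\Omega^q_{\iX,u}$, so we have an exact sequence
\begin{equation}\label{eq:ses}
0\to\MOm^q\to j_*\Omega^q\to i_*\sigma^{-1}Q^q_2\to0.
\end{equation}
For $q=0$ the stalk of the kernel is $f^{-1}\sqrt{fR}$, which is the stalk of $\MO$. So (1) will follow from (2).

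The fibre of $\sigma$ through $(u,V)$ is irreducible, with generic point $(u,W)$. Since $Z$ is spectral and $\partial\sX$ is compact Hausdorff, this fibre is the intersection of its quasi-compact open neighbourhoods, and these are cofinal with the preimages of neighbourhoods of its image. Constant sheaves on irreducible spaces are acyclic, so $R\sigma_*\sigma^{-1}Q^q_2=Q^q_2$. Also $Rj_*\Omega^q=j_*\Omega^q$, because $\iX\to\hY$ is affine for every admissible blowup $\hY$. This proves (3).

Next we check that $\MOm^q$ is quasi-coherent on each $\hY$. Take an open $\Spec A\subseteq\hY$ with modulus $(f)$, an element $a\in A$, and $\omega\in\Omega^q_{A[1/f]}$ which is a section of $\MOm^q$ over $A[1/a]$. The part of the boundary of $\Spec A$ where $\|\omega\|\geq2$ is compact. On it $\|\omega\|$ is bounded and $|a|<1$. So $a^N\omega$ is a section over $A$ for large $N$, as required.

Now let $\hX'\to\hX$ be étale, with the induced modulus, and consider $\varprojlim\hY\times_{\hX}\hX'$. Each of its local rings $R'$ is essentially étale over a ring $R$ as in Recollection~\ref{reco:RZ}. Then $V'=R'\otimes_RV$ is a valuation ring with the same value group as $V$, \cite[0ASJ]{St}, and the kernel of $R'\to V'$ lies in every $f^nR'$. So finitely generated ideals of $R'$ containing a power of $f$ are principal. It follows that the limit is $\langle\sX'\rangle$.

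At a point over $Z$, the rank one localisation of $V'$ is $W'=W\otimes_VV'$. Every nonzero element of its fraction field $k(u')$ is the product of an element of $k(u)$ and a unit of $W'$, and $\Omega^1_{W'}=\Omega^1_W\otimes_WW'$. Hence
\[ Q^q_2(k(u'))=Q^q_2(k(u))\otimes_RR'. \]
By Eq.~\eqref{eq:ses}, the $\OO$-module $\MOm^q$ on $\langle\sX\rangle$ therefore pulls back to $\MOm^q$ on $\langle\sX'\rangle$. Flat base change on each $\hY$, followed by passage to the colimit, gives the first sentence of (2). In degree zero it says that $\MOm^q$ is a quasi-coherent étale sheaf on each $\hY$. So its Nisnevich and Zariski cohomologies agree, and Eq.~\eqref{eq:colim} finishes the proof.
\end{proof}

\section{Blow-up invariance and the Du Bois complex}\label{sec:bu}

The complex $C^q_\sX$ is the colimit of the cohomologies of all admissible blowups. In this section we compute it, for $q=0$ in Prop.~\ref{prop:DBformula} and for log smooth pairs in Prop.~\ref{prop:log}. We also characterise Du Bois schemes by cube invariance, Cor.~\ref{cor:DB}.

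Fix a pair $\sX$. For an $\hX$-scheme $Z$, let $\partial Z\subseteq Z^\beth$ be the preimage of $\partial\sX$, and put $P(Z)=R\Gamma(\partial Z,Q^0_2)$.

\begin{lemm}\label{lemm:P}
The presheaf $P$ is a cdh sheaf on schemes of finite type over $\hX$. On affines it commutes with étale base change, and with filtered colimits of rings.
\end{lemm}

\begin{proof}
Replacing $Z$ with the schematic closure of $Z\times_{\hX}\iX$ does not change $P(Z)$, and makes it a modulus pair. So étale base change and Nisnevich descent follow from Proposition~\ref{prop:basic}.

Let $Z'\to Z$ be proper and an isomorphism outside a closed subscheme $W$, with preimage $W'$. The fibre of $P(Z)\to P(W)$ is $R\Gamma_c(\partial Z\setminus\partial W,Q^0_2)$. The map $\partial Z'\setminus\partial W'\to\partial Z\setminus\partial W$ is a proper bijection which preserves residue fields. This gives descent for abstract blowups.

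Finally, a filtered colimit of rings gives a cofiltered limit of compact spaces, and a colimit of the sheaves $Q^0_2$.
\end{proof}

\begin{prop}\label{prop:DBformula}
If $\iX$ is Du Bois, there is an isomorphism $C^0_\sX\cong\DB_\sX\otimes\sI^{-1}$ compatible with the maps from $\sqrt\sI\otimes\sI^{-1}$.
\end{prop}

\begin{proof}
Write $Z^\circ$, $Z^\infty$ and $L$ for the pullbacks of $\iX$, $\mX$ and $\sI^{-1}$ to an $\hX$-scheme $Z$. We have two maps of presheaves
\begin{align*}
\Gamma(Z,\sqrt{\sI\OO_Z}\otimes L)&\to\fib\bigl(R\Gamma_{\cdh}(Z,L)\to R\Gamma_{\cdh}(Z^\infty,L)\bigr),\\
\Gamma(Z,\sqrt{\sI\OO_Z}\otimes L)&\to\fib\bigl(R\Gamma_{\cdh}(Z^\circ,\OO)\to P(Z)\bigr).
\end{align*}
The last arrow exists because $P$ is a cdh sheaf and, as the stalk calculation below shows, $Z\mapsto R\Gamma_{\cdh}(Z^\circ,\OO)$ is the sheafification of $Z\mapsto\OO(Z^\circ)$.

Let $V$ be a henselian valuation ring over $\hX$, and $f\in V$ an equation of the modulus. The rings $V[1/f]$ and $V/\sqrt{fV}$ are zero or henselian valuation rings. So they are the stalks at $V$ of the cdh cohomology of $\OO$ on $Z^\circ$ and on $Z^\infty$. If $f$ is zero or a unit, then $\partial V$ is empty. Otherwise it is one point, and $P(V)=V[1/f]/f^{-1}\sqrt{fV}$. In each case both maps are isomorphisms at $V$.

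The two targets are cdh sheaves, so they are isomorphic. Restrict to open subschemes of $\hX$ and compare with Eq.~\eqref{eq:tri}.
\end{proof}

The next lemma will be combined with the fact that a half-open interval has no compactly supported cohomology with constant coefficients.

\begin{lemm}\label{lemm:interval}
Let $G$ be a subsheaf of a constant abelian sheaf $M$ on a space $T$. Suppose the open sets $T_a=\{x:a\in G_x\}$, for $0\neq a\in M$, are totally ordered by inclusion. Then $G$, resp.\ $M/G$, is a filtered colimit of finite extensions of constant sheaves on the sets $T_a$, resp.\ $T\setminus T_a$, extended by zero.
\end{lemm}

\begin{proof}
Take $a_1,\dots,a_n$ with $T_{a_1}\supseteq\dots\supseteq T_{a_n}$. Let $M_k$ be the group generated by $a_1,\dots,a_k$, and $G_k$ the sheaf generated by the sections $a_j|_{T_{a_j}}$ for $j\leq k$. Then $G_k/G_{k-1}\to M_k/M_{k-1}$ is an isomorphism on $T_{a_k}$, and its source vanishes elsewhere. So $G_n$ and $M_n/G_n$ are extensions of the stated kind. Take the colimit over finite subsets of $M\setminus\{0\}$.
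\end{proof}

\begin{prop}\label{prop:beth}
For any scheme $U$ we have $R\Gamma(U^\beth,Q^0_1)=R\Gamma_{\cdh}(U,\OO)$ and
\[ R\Gamma(\partial(U\otimes\bcube),Q^0_2)=\bigoplus_{m\geq1}R\Gamma_{\cdh}(U,\OO)\,t^m. \]
\end{prop}

\begin{proof}
The space $\partial(U\otimes\bcube)$ is the family of circles $|t|=2$ over $U^\beth$. By Corollary~\ref{cor:circle} its cohomology is $\bigoplus_{m\in\ZZ}R\Gamma(U^\beth,Q^0_{2^{1-m}})t^m$. By Lemma~\ref{lemm:P} each summand is a cdh sheaf in $U$, and commutes with filtered colimits of rings. So it suffices to show that for a valuation ring $V$, with $T=(\Spec V)^\beth$, the complex $R\Gamma(T,Q^0_\rho)$ is $V$ if $\rho\leq1$ and zero if $\rho>1$. By passing to a colimit we can assume $V$ has finite rank.

Then $T$ is a compact interval, or a point if $V$ is a field. It consists of the trivial absolute values at the primes of $V$, with consecutive ones joined by the powers of a rank one absolute value. It starts at the fraction field $K$ and ends at the residue field, and $|a|$ is nonincreasing along it for every $a\in V$.

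Apply Lemma~\ref{lemm:interval} to the subsheaves $\OO$ and $F^0_\rho$ of the constant sheaf $K$. For $\OO$, and for $F^0_\rho$ with $\rho>1$, we have $T_a=T$ if $a\in V$, and otherwise $T_a$ is a proper initial segment. So these sheaves have cohomology $V$, in degree zero. For $F^0_\rho$ with $\rho\leq1$, each $T_a$ is empty or a proper final segment, so the cohomology vanishes.
\end{proof}

\begin{cor}\label{cor:DB}\
\begin{enumerate}
\item A scheme is Du Bois if and only if $\OO(U)\to R\Gamma_{\MNis}(U\otimes\bcube,\MO)$ is an isomorphism for each of its affine opens $U$.
\item Being Du Bois is étale local, and a smooth scheme over a Du Bois scheme is Du Bois.
\item Regular schemes are Du Bois.
\item A pair $\sX$ is Du Bois if $\hX$ is regular and $|\mX|$ has normal crossings. The same holds if $\hX$ is smooth over a Du Bois scheme and $|\mX|$ has relative normal crossings.
\end{enumerate}
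\end{cor}

\begin{proof}
(1) By Eq.~\eqref{eq:tri} and Proposition~\ref{prop:beth}, the target is the fibre of the canonical map $\OO(U)[t]\to\bigoplus_{m\geq1}R\Gamma_{\cdh}(U,\OO)t^m$.

(2) By Proposition~\ref{prop:beth} and Lemma~\ref{lemm:P}, $\DB$ commutes with étale base change. It remains to treat $U\times\AA^1\to U$. The fibres of $(U\times\AA^1)^\beth\to U^\beth$ are unit discs, so Corollary~\ref{cor:circle} gives $R\Gamma_{\cdh}(U\times\AA^1,\OO)=R\Gamma_{\cdh}(U,\OO)[t]$.

(3) Let $U=\Spec A$ be regular. By (1) it suffices to show that $C^0_{U\otimes\bcube}=\OO_{U\times\PP^1}$. This is a question about the chart $(\Spec A[s],(s))$ at infinity. The $s$-adic absolute values show that its group of sections is $A[s]$. Its higher cohomology vanishes by Corollary~\ref{cor:kummer}.

(4) We can assume the crossings are strict. By (2) and (3), $\hX$ and all intersections of components of $|\mX|$ are Du Bois. Both $\OO_{|\mX|}$ and $\DB_{\mX}$ are computed by the alternating \v{C}ech complex of the covering by these components. So $|\mX|$ is Du Bois, and therefore so is $\sX$.
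\end{proof}

\begin{prop}\label{prop:log}
If $\sX$ is log smooth, multiplication induces an isomorphism
\[ \Omega^q_{\log}\otimes C^0_\sX\xrightarrow{\sim}C^q_\sX. \]
\end{prop}

\begin{proof}
Logarithmic forms have seminorm at most $1$ on the boundary, so the map is defined. The question is étale local, Prop.~\ref{prop:basic}. By \cite[Thm.~3.5]{Kat} we can assume that $\hS$ is affine and that $\hX$ is étale over
\[ T=\hS\times_{\Spec\ZZ[N]}\Spec\ZZ[N']. \]
Here $N\to N'$ is a chart by fine monoids, and the kernel and the torsion of the cokernel of $N^{\mathrm{gp}}\to N'^{\mathrm{gp}}$ are finite of order invertible on $\hS$.

Let $g$ be the product of a finite set of generators of $N'$, so that $\iX=\{g\neq0\}$. The complex $C^q_\sX\otimes\sI$ is the direct image of the sheaf of forms of seminorm less than $1$, so it depends only on $\hX$ and $\iX$. Hence we can assume $\mX=(g)$. By étale base change again, we can assume $\hX$ is the schematic closure of $T[1/g]$ in $T$.

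Write $N'^{\mathrm{gp}}=G\oplus\ZZ^n$, where $G$ is the preimage of the torsion of the cokernel. Then $\iX=S_1\times\mathbb G_m^n$ with $S_1$ étale over $\hS$. The forms $\dlog t_I=\bigwedge_{i\in I}\dlog t_i$ with $|I|=q$ are a basis of $\Omega^q_{\log}$.

The boundary $\partial\sX$ is defined by $|g|=1/2$ and by $|a|\leq1$ for $a\in\OO(\hS)\cup N'$. These conditions only involve the image of a point in $S_1^{\an}\times\mathbb R^n_{>0}$. So $\partial\sX$ is the full preimage of a compact subset of this space. Since $\Omega^j_{S_1}=0$ for $j>0$, Corollary~\ref{cor:circle} gives
\[ R\Gamma(\partial\sX,Q^q_2)=\bigoplus_{|I|=q}R\Gamma(\partial\sX,Q^0_2)\dlog t_I. \]
The middle term of Eq.~\eqref{eq:tri} decomposes in the same way, and the result follows.
\end{proof}

\section{Cube invariance of $R\Gamma(-,\MOm^q)$}\label{sec:cube}

For an empty modulus, cube invariance follows from \S\ref{sec:bu}. We reduce the general case to this one by rescaling absolute values.

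\begin{prop}\label{prop:cube}
Suppose $\iS$ is Du Bois. For every $\sX\in\MSm_\sS$ and $q\geq0$, the projection induces an isomorphism
\[ R\Gamma_{\MNis}(\sX,\MOm^q)\cong R\Gamma_{\MNis}(\sX\otimes\bcube,\MOm^q). \]
\end{prop}

\begin{proof}
It suffices to prove that restriction to the section $t=0$ is an isomorphism. We can assume $\sX=(\Spec A,(f))$. Put $U=\iX$ and $Q=Q^q_2$.

The pair $U\otimes\bcube$ is log smooth and Du Bois, and has Du Bois interior, Cor.~\ref{cor:DB}. So Propositions~\ref{prop:DBformula} and~\ref{prop:log} give
\[ C^q_{U\otimes\bcube}=\Omega^q_{U\times\PP^1}(\log\infty)=\mathrm{pr}^*\Omega^q_U\oplus\mathrm{pr}^*\Omega^{q-1}_U(-1). \]
This proves the proposition for the pair $U$.

The space $Z=\partial(\sX\otimes\bcube)$ consists of the multiplicative seminorms on $A[t]$ which are bounded by $1$ on $A$ and satisfy $\max(1,|t|)=2|f|$. It has two disjoint closed subsets
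\[ Z_0=\{|f|=1\}=\partial(U\otimes\bcube),\qquad Z_1=\{t=0\}=\partial\sX. \]
We claim that
\begin{equation}\label{eq:claim}
R\Gamma_c(Z\setminus(Z_0\cup Z_1),Q)=0.
\end{equation}
Assume this, and let $N$ be the kernel of the restriction $\Omega^q(U\times\AA^1)\to\Omega^q(U)$. Consider
\[ N\to R\Gamma_c(Z\setminus Z_1,Q)\to R\Gamma(Z_0,Q). \]
The composition is an isomorphism by Eq.~\eqref{eq:tri} and the case of $U$. The second map is an isomorphism by the claim. So the first is an isomorphism, and by Eq.~\eqref{eq:tri} this is the proposition for $\sX$.

To prove Eq.~\eqref{eq:claim}, we show that $R\Gamma_c(Z\setminus Z_0,Q)\to R\Gamma(Z_1,Q)$ is an isomorphism. The restriction to $A$ of a point of $Z\setminus Z_0$ is uniquely of the form $|\cdot|_x^\lambda$, with $x\in\partial\sX$ and $0<\lambda\leq1$. This defines a proper map $Z\setminus Z_0\to\partial\sX\times(0,1]$. By base change we can work over a single point $x$. Put $K=k(x)$, and let $p$ be the resulting map to $(0,1]$.

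The fibre of $p$ over $\lambda<1$ is the circle of radius $2^{1-\lambda}$ over $(K,|\cdot|^\lambda_x)$. The fibre over $1$ is the unit disc. For $\eta\in\Omega^j_K$, the Gauss seminorm of $t^m\eta$ on the fibre over $\lambda$ is less than $2$ exactly when
\begin{equation}\label{eq:ineq}
\log_2\|\eta\|_x<m+(1-m)/\lambda.
\end{equation}
Let $G^j_m$ be the quotient of the constant sheaf $\Omega^j_K$ on $(0,1]$ by the subsheaf which this inequality defines. By Corollary~\ref{cor:circle}, $R^{>0}p_*Q=0$, and there is an exact sequence
\[ 0\to\bigoplus_{m\geq0}G^q_m\oplus\bigoplus_{m\geq1}G^{q-1}_m\to p_*Q\to e_!e^{-1}\Bigl(\bigoplus_{m<0}G^q_m\oplus\bigoplus_{m\leq0}G^{q-1}_m\Bigr)\to0, \]
where $e:(0,1)\to(0,1]$ is the inclusion.

We apply Lemma~\ref{lemm:interval}. If $m\geq1$, the solution set of Eq.~\eqref{eq:ineq} is empty or of the form $(a,1]$. So neither the subsheaf nor the constant sheaf has compactly supported cohomology, and $R\Gamma_c((0,1],G^j_m)=0$. If $m\leq0$, the right side of Eq.~\eqref{eq:ineq} is decreasing in $\lambda$, and tends to infinity as $\lambda\to0$. So the complement of the solution set in $(0,1)$ is empty or of the form $[a,1)$, and $R\Gamma_c((0,1),G^j_m)=0$.

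All that remains is the stalk of $G^q_0$ at $1$. This is $Q^q_2(K)$, and restriction to $t=0$ is the identity on it.
\end{proof}

\section{Transfers on $\MOm^q$}\label{sec:tr}

We first construct transfers on relative forms, and then check that they respect the filtration. The traces $\Tr$ for field extensions are recalled in Appendix~\ref{app:tr}.

\begin{prop}\label{prop:tr}
Let $S$ be a Du Bois scheme, $\alpha:X\to Y$ a finite correspondence between smooth $S$-schemes, and $\omega\in\Omega^q_{Y/S}(Y)$. There is a unique $\alpha^*\omega\in\Omega^q_{X/S}(X)$ such that for every field-valued point $x:\Spec K\to X$, with $x^*\alpha=\sum n_y[y]$, we have
\begin{equation}\label{eq:point}
x^*\alpha^*\omega=\sum_yn_y\Tr_{k(y)/K}(y^*\omega)\quad\text{in }\Omega^q_{K/S}.
\end{equation}
This makes $\Omega^q_{-/S}$ a presheaf with transfers.
\end{prop}

\begin{proof}
Since $X$ is reduced, a form is determined by its values at the generic points. This gives uniqueness. Compatibility with composition follows from Eq.~\eqref{eq:point} and the linearity and transitivity of traces. For existence we can assume $X=\Spec A$ and $S=\Spec\Lambda$.

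Suppose first that $S$ is regular. Then we can assume $\alpha=[\Spec B]$ with $B$ finite over $A$, and the $n_y$ are the alternating sums of the lengths of the $\mathrm{Tor}^A_j(B,K)_y$, \cite[\S3.5]{SV}. Lift $\omega|_B$ to $\Omega^q_{B/\ZZ}$. Since $B$ is a perfect $A$-module, we can define $\alpha^*\omega$ to be the image of the lift under
\[ \Omega^q_{B/\ZZ}\to\HH_q(B/\ZZ)\to\HH_q(A/\ZZ)\to\HH_q(A/\Lambda)=\Omega^q_{A/\Lambda}. \]

Let $x$ lie over $s\in S$. Put $A_s=A\otimes_\Lambda k(s)$, and let $\mathbb F$ be the prime field of $K$. The maps from $\HH_q(A/\ZZ)$ to $\Omega^q_{A_s/k(s)}$ and to $\HH_q(K/\mathbb F)=\Omega^q_{K/\mathbb F}$ both factor through $\HH_q(A_s/\mathbb F)=\Omega^q_{A_s/\mathbb F}$, by the usual maps on forms. So $x^*\alpha^*\omega$ can be computed using the functor $\Perf(B)\to\Perf(K)$ given by the bimodule $B\otimes^L_AK$. This bimodule is a finite extension of shifts of the fields $k(y)$, with total signed multiplicities $n_y$. Additivity of Hochschild homology gives Eq.~\eqref{eq:point}.

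Now let $S$ be Du Bois. The argument is modelled on the description of the seminormalisation in \cite{HK}. For each regular scheme $T$ over $S$ we have a form $\alpha_T^*\omega$ on $X_T$. By uniqueness these are compatible with morphisms between such $T$. Taking $T$ to be a point of $S$ gives a value $\theta_x\in\Omega^q_{X/S}\otimes k(x)$ for each $x\in X$. Taking $T$ to be a discrete valuation ring $W$ over $X$, and restricting along the tautological section, gives an element of $\Omega^q_{X/S}\otimes W$ with these values at both points of $W$.

It suffices to find a section of $\Omega^q_{X/S}$ with values $\theta_x$. Indeed, it will restrict to $\alpha^*_s\omega$ on each fibre, since the fibres are reduced. Trivialise $\Omega^q_{X/S}$, and let $a_x\in k(x)$ be one coordinate of $\theta_x$. The generic values define an element $a$ of the total fraction ring of $A$. On each component it lies in every discrete valuation ring over $A$, so it is integral over $A$.

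Let $x'\in\Spec A[a]$ lie over $x$. If $x'$ is not generic, choose a discrete valuation ring of a generic residue field which is centred at $x'$, \cite[00PH]{St}. It shows that $a(x')=a_x$. For generic $x'$ this holds by definition. So $\Spec A[a]\to\Spec A$ is finite and bijective, with trivial residue extensions. Such a map is a cdh covering whose diagonal is a nil-immersion, so cdh sheaves invert it. As $A[a]$ is reduced and $X$ is Du Bois,
\[ A[a]\subseteq H^0_{\cdh}(A[a],\OO)=H^0_{\cdh}(A,\OO)=A. \]
Thus $a\in A$, and it has the required values.
\end{proof}

\begin{cor}\label{cor:tr}
If $\iS$ is Du Bois, then $\MOm^q$ is a sheaf on $\MCor_\sS$.
\end{cor}

\begin{proof}
Let $\alpha:\sX\to\sY$ be a modulus correspondence, $\omega\in\MOm^q(\sY)$, and $x\in\partial\sX$. By Recollection~\ref{reco:cor}(1) and Eq.~\eqref{eq:bound}, each form $y^*\omega$ in Eq.~\eqref{eq:point} has seminorm less than $2$ for every extension of $|\cdot|_x$. Proposition~\ref{prop:contract} gives $\|\alpha^*\omega\|_x<2$.
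\end{proof}

\section{Hodge realisation over a general base}

We can now assemble the proof of the main theorem.

\begin{theo}\label{theo:real}
The following are equivalent.
\begin{enumerate}
\item[(a)] The scheme $\iS$ is Du Bois.
\item[(b)] $H^*_{\MNis}(-,\MO)$ is cube invariant on $\MSm_\sS$.
\item[(c)] Every $\MOm^q$ is a sheaf with transfers with cube invariant cohomology.
\end{enumerate}
In this case the image $\RMOm^q$ of $\MOm^q$ in $\MDM_\sS$ satisfies
\[ \hom(M(\sX),\RMOm^q[n])\cong H^n_{\Zar}(\hX,C^q_\sX) \]
for all $\sX\in\MSm_\sS$. Moreover $C^0_\sX\cong\DB_\sX\otimes\sI^{-1}$, and $C^q_\sX\cong\Omega^q_{\log}\otimes C^0_\sX$ if $\sX$ is log smooth.
\end{theo}

\begin{proof}
Proposition~\ref{prop:cube} and Corollary~\ref{cor:tr} show that (a) implies (c). Proposition~\ref{prop:basic}(1) shows that (c) implies (b). Corollary~\ref{cor:DB}(1), applied to $\iS$, shows that (b) implies (a).

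The formula for the hom groups is Recollection~\ref{reco:cor}(2) together with Proposition~\ref{prop:basic}(2). Every $\iX$ is Du Bois by Corollary~\ref{cor:DB}(2), so the last sentence follows from Propositions~\ref{prop:DBformula} and~\ref{prop:log}.
\end{proof}

Corollary~\ref{cor:reg} follows by Corollary~\ref{cor:DB}(3) and (4). Corollary~\ref{cor:range} follows because a map of complexes of sheaves is an isomorphism exactly when it induces an isomorphism on the cohomology of every open subset.

\section{Post-script}

We end with examples, and with what is left open.

\begin{exam}
Let $\sS=\Spec\mathbb C$. If $(\hX,\Delta)$ is log canonical and $|\mX|$ is a union of log canonical centres, then $\hX$ and $|\mX|$ are Du Bois, \cite[Thm.~1.4]{KK}. So Eq.~\eqref{eq:KM} holds, whatever the multiplicities of $\mX$.

Now let $\hX$ be the affine cone over a smooth plane cubic, which is Du Bois. In Gabber's counterexample \cite[Ex.~8.3]{KM1} the modulus is a general plane section through the vertex. Three concurrent lines in a plane are not seminormal, so that pair is not Du Bois. If the plane corresponds instead to an inflectional tangent, then $|\mX|$ is a line and Eq.~\eqref{eq:KM} holds. So the formula can hold when the modulus contains a non-rational singularity.
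\end{exam}

\begin{rema}
The necessity in Theorem~\ref{theo:main} concerns the sheaf $\MO$. We have not excluded that, over some base which is not Du Bois, an unrelated object satisfies Eq.~\eqref{eq:KM} on relative normal crossings pairs. For $q>0$ and pairs which are not log smooth, our only description of the realisation is the triangle~\eqref{eq:tri}. We do not prove that $C^q_\sX$ has coherent cohomology in general.
\end{rema}

\appendix

\section{Traces of differential forms}\label{app:tr}

\begin{reco}\label{reco:HH}
Hochschild homology is always derived. A $\Lambda$-linear exact functor $\Perf(B)\to\Perf(A)$ induces a map $\HH(B/\Lambda)\to\HH(A/\Lambda)$. This is compatible with composition, and additive in triangles of bimodules, \cite{Kel}. Antisymmetrisation $\Omega^q_{A/\Lambda}\to\HH_q(A/\Lambda)$ is an isomorphism when $A$ is a filtered colimit of smooth $\Lambda$-algebras, \cite[\S3.4]{Lod}.

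This applies to any field over its prime field. So for a finite extension $L/K$, restriction of scalars gives a map $\Tr_{L/K}$ on absolute forms. It is linear over the forms of $K$, hence passes to relative forms. It is transitive. After an extension $K'/K$ it becomes $\sum_i\ell_i\Tr_{L_i/K'}$, where the $L_i$ and $\ell_i$ are the residue fields and lengths of the local rings of $L\otimes_KK'$. In degree zero it is the usual trace. In degree one
\begin{equation}\label{eq:matrix}
\Tr_{L/K}(a\,db)=\tr(M_a\,dM_b),
\end{equation}
where $M_a$ and $M_b$ are the matrices of multiplication in a basis, \cite[\S1.2]{Lod}.
\end{reco}

\begin{prop}\label{prop:contract}
Let $K$ be a valued field, $L/K$ a finite extension, and $\omega\in\Omega^q_L$. Then
\[ \|\Tr_{L/K}\omega\|\leq\max_w\|\omega\|_w, \]
where $w$ runs over the extensions of the absolute value to $L$.
\end{prop}

\begin{proof}
By base change and Lemma~\ref{lemm:gauss}(1) we can assume $K$ is complete, so $w$ is unique. It suffices to show that the trace of $a\dlog b_1\wedge\dots\wedge\dlog b_q$ has seminorm at most $|a|$, for $a\neq0$.

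Pass to the Gauss extension $K'=K(t_0,\dots,t_q)$ with $|t_0|=|a|$ and $|t_j|=|b_j|$. This preserves seminorms, Lem.~\ref{lemm:gauss}(2). The only extension of the absolute value to $L'=L(t_0,\dots,t_q)$ is the Gauss one, so $\OO_{L'}$ is integral over $\OO_{K'}$. The elements $a/t_0$ and $b_j/t_j$ are units of $\OO_{L'}$. Using linearity of the trace, we are reduced to bounding by $1$ the trace $\theta$ of a form $u_0\dlog u_1\wedge\dots\wedge\dlog u_m$, where the $u_j$ are units.

Choose a finite $\OO_{K'}$-subalgebra $B\subseteq\OO_{L'}$ which contains the $u_j^{\pm1}$ and spans $L'$. It is free over $\OO_{K'}$. So $\theta$ comes from $\HH_m(\OO_{K'}/\ZZ)$, and is represented by a Hochschild cycle with entries in $\OO_{K'}$. By the Leibniz rule, the map
\[ \Phi(a_0\otimes\dots\otimes a_m)=a_0\,da_1\otimes\dots\otimes da_m\in(\Omega^1_{K'})^{\otimes m} \]
kills Hochschild boundaries. On forms it is the antisymmetrisation map $\bigwedge^m\Omega^1_{K'}\to(\Omega^1_{K'})^{\otimes m}$.

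Hence $\Phi(\theta)\in E^{\otimes m}$ for a finitely generated $\OO_{K'}$-submodule $E\subseteq\Omega^1_{K'}$ consisting of forms of seminorm at most $1$. Enlarge $E$ so that $\theta\in\bigwedge^m(K'E)$. Being torsion free, $E$ has a basis $(e_i)$. For $i_1<\dots<i_m$, the coefficient of $e_{i_1}\wedge\dots\wedge e_{i_m}$ in $\theta$ is the coefficient of $e_{i_1}\otimes\dots\otimes e_{i_m}$ in $\Phi(\theta)$. So it lies in $\OO_{K'}$, and $\|\theta\|\leq1$.
\end{proof}

\section{A cohomology calculation on the affine line}\label{app:line}

Let $K$ be a complete valued field over $\hS$, and $\AA^{1,\an}_K$ its Berkovich affine line with coordinate $t$, \cite[\S4.2]{Ber}.

Take a monic irreducible $g\in K[t]$ of degree $n$, and $r>0$. Regard $g$ as a map to a line with coordinate $z$. There is exactly one point $x$ over the Gauss point of radius $r$. Indeed, over a completed algebraic closure the preimages are the Gauss points of the discs which make up $\{|g|\leq r\}$. Each of these discs contains a root of $g$, so they are all conjugate. Thus the line is the union of the two closed sets
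\[ T^+=\{|g|<r\}\cup\{x\},\qquad T^-=\{|g|\geq r\}, \]
which meet only in $x$.

\begin{lemm}\label{lemm:cauchy}
Every $\omega\in\Omega^q_{K(t)}$ is a sum $\omega^++\omega^-$, where $\omega^\pm$ has no poles on $T^\pm$ and $\|\omega^\pm\|_y\leq\|\omega\|_x$ for all $y\in T^\pm$.
\end{lemm}

\begin{proof}
For $\phi\in K(z)$, let $\phi^-$ be the sum of its polar parts in $|z|<r$, and put $\phi^+=\phi-\phi^-$. Write $\omega$ as a sum of terms $\phi(g)t^i\eta$, with $0\leq i<n$ and $\eta$ in $\Omega^q_K$ or $\Omega^{q-1}_K\wedge dt$. Define $\omega^\pm$ by replacing each $\phi$ with $\phi^\pm$. The condition on the poles is clear.

Fix a point $y$. Let $L$ be its completed residue field, $\tau\in L$ the image of $t$, and $\zeta=g(\tau)$. For $\psi\in L(z)$, let $\res\psi\in L$ be the sum of the residues of $\psi\,dz$ in $|z|<r$. Define
\[ \Res:\Omega^{q+1}_{L(z)}\to\Omega^q_L \]
by $\Res(\psi\,\beta\wedge dz)=(\res\psi)\beta$ and $\Res(\psi\alpha)=0$, for $\alpha,\beta\in\Omega^*_L$. Give $L(z)$ the Gauss absolute value of radius $r$. Then $|\res(\psi/z)|\leq|\psi|$, because $\res(\psi/z)$ is the constant term of the Laurent expansion of $\psi$ on a thin annulus $r'<|z|<r$. After writing a form with a common denominator, Lemma~\ref{lemm:gauss}(2) shows that $\Res$ is contracting.

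Let $s$ be a new variable, and embed $L(z)$ in $L(s)$ by $z=g(s)$. We claim that
\begin{equation}\label{eq:cauchy}
\Res\Tr_{L(s)/L(z)}\bigl(\omega(s)\wedge\dlog(s-\tau)\bigr)=
\begin{cases}\omega^+(y)&|\zeta|<r,\\-\omega^-(y)&|\zeta|\geq r.\end{cases}
\end{equation}
Use the basis $1,s,\dots,s^{n-1}$ of $L(s)$ over $L(z)$, and let $c$ be the last coordinate. The $z$-derivative of the companion matrix $M_s$ sends $s^{n-1}$ to $1$ and the other basis vectors to zero. So Eq.~\eqref{eq:matrix} gives
\[ \Tr(h\,ds)\equiv c(h)\,dz\mod L(z)\otimes_L\Omega^1_L. \]
The element $(z-\zeta)/(s-\tau)$ is a monic polynomial in $s$ of degree $n-1$, while $(s^i-\tau^i)/(s-\tau)$ has smaller degree for $i<n$. Hence $c(s^i/(s-\tau))=\tau^i/(z-\zeta)$.

Since $ds\wedge d(s-\tau)=d\tau\wedge d(s-\tau)$, the term $\phi(g)t^i\eta$ therefore contributes
\[ \res\bigl(\phi(z)/(z-\zeta)\bigr)\,\tau^i\eta(y) \]
to the left side of Eq.~\eqref{eq:cauchy}. The form $\phi^-dz/(z-\zeta)$ is regular at infinity. By the residue theorem, the displayed residue is $\phi^+(\zeta)$ if $|\zeta|<r$, and $-\phi^-(\zeta)$ otherwise. This proves the claim.

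Every extension to $L(s)$ of the Gauss absolute value of $L(z)$ restricts to $x$ on $K(s)$. So by Proposition~\ref{prop:contract}, the left side of Eq.~\eqref{eq:cauchy} has seminorm at most $\|\omega\|_x$. This gives all the estimates except the one for $\omega^+$ at $x$, which follows from $\omega^+=\omega-\omega^-$.
\end{proof}

\begin{prop}\label{prop:line}
For every compact $Z\subseteq\AA^{1,\an}_K$, every constant $\rho>0$ and every $i>0$, we have $H^i(Z,F^q_\rho)=0$ and $H^i(Z,\Omega^q)=0$.
\end{prop}

\begin{proof}
Let $F$ be either sheaf, and suppose $0\neq\xi\in H^i(Z,F)$. By continuity of cohomology and Zorn's lemma, we can assume $\xi$ vanishes on every proper closed subset of $Z$. The set $Z$ has at least two points. So we can find $y,y'\in Z$, a monic irreducible $g$, and $r$, with $|g|_y<r<|g|_{y'}$.

Then $Z\cap T^+$ and $Z\cap T^-$ are proper closed subsets which cover $Z$ and meet in at most the point $x$. By Lemma~\ref{lemm:cauchy}, the map $F(T^+)\oplus F(T^-)\to F_x$ is surjective. The Mayer--Vietoris sequence gives $\xi=0$, a contradiction.
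\end{proof}

\begin{cor}\label{cor:circle}
Let $\rho>0$ be constant.
\begin{enumerate}
\item On the circle $Z=\{|t|=r\}$ we have
\[ R\Gamma(Z,Q^q_\rho)=\bigoplus_{m\in\ZZ}Q^q_{\rho r^{-m}}(K)\,t^m\oplus\bigoplus_{m\in\ZZ}Q^{q-1}_{\rho r^{-m}}(K)\,t^m\dlog t. \]
On the disc $\{|t|\leq r\}$ the same holds, with $m\geq0$ in the first sum and $m\geq1$ in the second.
\item Let $U$ be an $\hS$-scheme, $W\subseteq U^{\an}\times\mathbb R^n_{>0}$ a compact subset, and $p:W'\to W$ its preimage in $(U\times\mathbb G_m^n)^{\an}$. Writing $r=(|t_1|,\dots,|t_n|)$, we have
\[ Rp_*Q^q_\rho=\bigoplus_{m\in\ZZ^n}\ \bigoplus_{I\subseteq\{1,\dots,n\}}Q^{q-|I|}_{\rho r^{-m}}\,t^m\dlog t_I. \]
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Proposition~\ref{prop:line} the left side is $\Omega^q(Z)/F^q_\rho(Z)$. Since $Z$ is connected, $\Omega^q(Z)$ consists of the rational forms without poles on $Z$. A polynomial without zeros on the circle has a single dominant monomial, so its inverse is a uniform limit of Laurent polynomials. Hence Laurent polynomial forms are dense in $\Omega^q(Z)$. By Lemma~\ref{lemm:gauss}(2), the seminorm of such a form is largest at the Gauss point, where it is computed term by term. On the disc the dominant monomial is constant, and the same argument applies to polynomial forms.

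(2) There is a canonical map from right to left. The map $p$ is proper, so we can assume $W$ is a point. Completing its residue field changes neither the fibre nor the sheaf, Lem.~\ref{lemm:gauss}(1). So the case $n=1$ is (1). The general case follows by induction, projecting away one coordinate at a time.
\end{proof}

\section{Blowups of regular schemes}\label{app:reg}

In this appendix $X=\Spec A$ is regular, $f\in A$ is a nonzero divisor, and $Y\subseteq\PP^n_X$ is an admissible blowup of $(X,(f))$. We show that the higher cohomology of $\OO_Y$ dies on a further blowup. As in \cite{CR}, the point is that the difference between $Y\times_XY$ and the diagonal acts trivially. Since $Y$ may be singular, we express this using traces of perfect complexes.

For an admissible blowup $T$ of $X$, call a coherent sheaf on $Y\times_XT$ \emph{layered} if it has a finite filtration in which each graded piece is supported scheme-theoretically on, and flat over, an effective Cartier divisor of $T$ with support in $\{f=0\}$. Such divisors pull back to Cartier divisors on further admissible blowups. So the derived pullback of a layered sheaf is its ordinary pullback, and is again layered.

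\begin{lemm}\label{lemm:layer}
A coherent sheaf $\sG$ on $Y\times_XT$ which is killed by a power of $f$ becomes layered after pullback to an admissible blowup of $T$.
\end{lemm}

\begin{proof}
All fibres of $\sG$ are quotients of $\OO(-a)^b$ on $\PP^n$, for some fixed $a$ and $b$. The Hilbert polynomials of such quotients are well-ordered by their values at large integers. For $b=1$ this follows from Gotzmann's representation, \cite[Thm.~4.3.2]{BH}, which identifies the order with the lexicographic order on finite nonincreasing sequences in $\{0,\dots,n\}$. In general they are sums of $b$ such polynomials. We use induction on the largest polynomial $h$ occurring for a fibre of $\sG$. If $h=0$, then $\sG=0$.

Otherwise consider the flattening stratum for $h$, \cite[Thm.~5.13]{Nit}. It is a closed subscheme, since $h$ is maximal, and it is supported on $\{f=0\}$. After blowing it up we can assume it is a Cartier divisor $D$, with ideal $J$. Then $\sG/J\sG$ is flat over $D$.

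We claim that all fibres of $J\sG$ have Hilbert polynomial less than $h$. Since $J\otimes\sG\to J\sG$ is surjective, the only other possibility is that this map is an isomorphism on the fibre at some $z\in D$. By the local flatness criterion, $\sG/\mathfrak m_zJ\sG$ would then be flat over $\OO_{T,z}/\mathfrak m_zJ_z$. The universal property of $D$ would give $J_z\subseteq\mathfrak m_zJ_z$, which is impossible.

By induction, $J\sG$ becomes layered on a further blowup. The sequence $0\to J\sG\to\sG\to\sG/J\sG\to0$ remains exact there, because its last term is layered.
\end{proof}

\begin{lemm}\label{lemm:trzero}
Let $\iota:D\to T$ be an effective Cartier divisor, $E\in\Perf(D)$, and $\beta:E\to E[i]$ a morphism. Then the trace of $\iota_*\beta$ in $H^i(T,\OO_T)$ is zero.
\end{lemm}

\begin{proof}
The endomorphism complex of an object maps naturally to the Hochschild homology of its category. For $\Perf(\Lambda)$ over $\Lambda$ this map is the trace. Apply this to the functor $\iota_*$ over the affine opens of $T$. We find that the trace map factors as
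\[ \iota_*R\mathcal{E}nd_D(E)\to\HH(\OO_D/\OO_T)\to\HH(\OO_T/\OO_T)=\OO_T. \]
The middle complex lies in cohomological degrees $\leq0$, with $H^0=\OO_D$. So the second map is determined by an $\OO_T$-linear map $\OO_D\to\OO_T$, and any such map is zero.
\end{proof}

\begin{prop}\label{prop:kill}
Every $\xi\in H^i(Y,\OO_Y)$ with $i>0$ vanishes on some admissible blowup of $Y$.
\end{prop}

\begin{proof}
Let $T$ be an admissible blowup of $Y$. Let $p:Y_T\to T$ be the derived base change of $Y\to X$, and $\gamma:T\to Y_T$ the graph of $T\to Y$. Define $\sK_T$ by the triangle
\[ \sK_T\to\OO_{Y_T}\to\gamma_*\OO_T. \]
Its cohomology sheaves are coherent on $Y\times_XT$, are killed by a power of $f$, and lie in degrees $[-\dim X,0]$. It commutes with derived pullback in $T$.

If the cohomology sheaves in degrees greater than $j$ are layered, then the one in degree $j$ commutes with ordinary pullback to further blowups. So by descending induction and Lemma~\ref{lemm:layer}, we can choose $T$ so that they are all layered.

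Multiplication by $\xi$ is a natural transformation $\mathrm{id}\to[i]$ on quasi-coherent complexes on $Y_T$. For a complex $M$ with $Rp_*M$ perfect, let $\chi(M)\in H^i(T,\OO_T)$ be its trace on $Rp_*M$. This is additive in cofibre sequences, \cite{May}. If $\sG$ is a coherent sheaf which is flat over a Cartier divisor $\iota:D\to T$, then $Rp_*\sG=\iota_*E$ with $E$ perfect on $D$, and $\xi$ acts through $E$. So $\chi(\sG)=0$ by Lemma~\ref{lemm:trzero}. It follows that $\chi(\sK_T)=0$, and
\[ \xi|_T=\chi(\gamma_*\OO_T)=\chi(\OO_{Y_T}). \]
Since $X$ is regular, $R\Gamma(Y,\OO_Y)$ is a perfect complex on $X$, and its pullback to $T$ is $Rp_*\OO_{Y_T}$. So $\chi(\OO_{Y_T})$ comes from $H^i(X,\OO_X)=0$.
\end{proof}

\begin{cor}\label{cor:kummer}
For a regular ring $A$, we have $H^i_{\MNis}((\Spec A[s],(s)),\MO)=0$ for all $i>0$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:basic} the question is local on $A$, so we can assume some prime number $\ell$ is invertible. Let $Y$ be an admissible blowup of $\Spec A[s]$, and put $J=\sqrt{s\OO_Y}$. By Eq.~\eqref{eq:colim}, we have to kill a given class $\xi\in H^i(Y,J)$.

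Choose a power $N$ of $\ell$ with $J^N\subseteq s\OO_Y$, and put $v=s^{1/N}$. Take an admissible blowup $Y_1$ of the regular scheme $\Spec A[v]$ which maps to $Y$, and on which the ideal $(J,v)$ is invertible. Then $J\OO_{Y_1}\subseteq v\OO_{Y_1}$. By Proposition~\ref{prop:kill}, after blowing up $Y_1$ further we can assume $\xi$ vanishes in $H^i(Y_1,v\OO_{Y_1})$.

By flattening, \cite[081R]{St}, there is an admissible blowup $Y'\to Y$ over which the strict transform $Z$ of $Y_1$ is flat. Being proper, $Z\to Y'$ is then finite locally free of degree $N$. Its trace sends $v\OO_Z$ into $\sqrt{s\OO_{Y'}}$, because $v$ is nilpotent on the fibres over $s=0$. Hence $N\xi$ vanishes in $H^i(Y',\sqrt{s\OO_{Y'}})$, and so does $\xi$.
\end{proof}

\end{document}
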